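\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{$\Box$\bigskip}

\title{One Guard or Arbitrarily Many:\\ Sharp Thresholds for Krasnoselskii's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krasnoselskii's theorem implies that a compact set in $\R^d$ is starshaped if each of its points sees more than $d/(d+1)$ of its volume. Valtr showed that seeing $5/9$ of the volume gives no bound at all on the number of guards needed to watch the set. We prove that the threshold is
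\[
1-\frac{\ln d+O(1)}{d}.
\]
Above it, one guard at the centroid sees everything. Below it, the number of guards is unbounded, even for sets homeomorphic to a ball.

We also classify all monotone conditions on the visibility pattern of a fixed number of points. Each of them either forces starshapedness or gives no bound on the number of guards. In particular, the condition that among any $p$ points some $q$ are visible from a common point bounds the number of guards if and only if $q>\lceil dp/(d+1)\rceil$. This settles the cases left open by B\'ar\'any and Matou\v{s}ek, starting with $(p,q)=(4,3)$ in the plane.
\end{abstract}

\section{Introduction}

\begin{definition}
A ``gallery'' is a non-empty compact set $S\subset\R^d$, $d\ge2$, that is the closure of its interior. Two points $x,y\in S$ ``see'' each other if $[x,y]\subset S$, and $V(x)$ denotes the set of points seen by $x$. A set $G\subset S$ ``guards'' $S$ if every point of $S$ sees a point of $G$. The gallery is ``starshaped'' if a single point guards it.
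\end{definition}

The basic local-to-global result on visibility is due to Krasnoselskii~\cite{Kra}.

\begin{theorem}[Krasnoselskii]\label{Thm:Kra}
A gallery in $\R^d$ in which every $d+1$ points are visible from a common point is starshaped.
\end{theorem}

Keller and Perles~\cite{KP}, answering a question of Peterson~\cite{Pet}, showed that this theorem has no analogue for arbitrary sets, whatever number is put in place of $d+1$. They proved the same for visibility along polygonal paths. In this paper we keep compactness and straight lines of sight, and ask how far the hypothesis of the theorem can be relaxed. We are ready to accept a weaker conclusion, namely, any bound on the number of guards.

The first relaxation is in terms of volume. It goes back to the work of Kavraki, Latombe, Motwani and Raghavan~\cite{KLMR} on motion planning.

\begin{question}
What fraction of the volume must every point of a gallery in $\R^d$ see, in order that the gallery be starshaped, or at least be guarded by a bounded number of points?
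\end{question}

For simply connected galleries in the plane, any positive fraction gives a bound, as Kalai and Matou\v{s}ek~\cite{KM} proved. Valtr~\cite{Valtr1} extended this to planar galleries with a bounded number of holes. In space the situation is different: Valtr~\cite{Valtr2} disproved a conjecture of~\cite{KLMR} by constructing simply connected galleries in $\R^3$ that need arbitrarily many guards, although each point sees more than $5/9$ of the volume. On the other hand, a fraction larger than $d/(d+1)$ forces any $d+1$ sets $V(x)$ to intersect, and then Theorem~\ref{Thm:Kra} applies. We know of no result in high dimension that narrows the gap between $5/9$ and $d/(d+1)$.

Our main theorem closes this gap, up to an error of $O(1/d)$.

\begin{theorem}\label{Thm:Vol}
\begin{enumerate}
\item[(a)] Let $S\subset\R^d$ be a gallery. If $\eps<\frac{\ln d}{d+3\ln d}$ and every point of $S$ sees at least $1-\eps$ of the volume of $S$, then the centroid of $S$ lies in $S$ and sees all of $S$.
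\item[(b)] There are absolute constants $C,d_0$ such that for all $d\ge d_0$ and all $g\in\mathbb{N}$ there is a gallery $S\subset\R^d$, homeomorphic to a ball, in which every point sees at least $1-\frac{\ln d+C}{d}$ of the volume, and which cannot be guarded by $g$ points.
\end{enumerate}
\end{theorem}

Part (a) tolerates an unseen volume that is larger, by a factor of about $\ln d$, than what Theorem~\ref{Thm:Kra} allows. Part (b) shows that no constant fraction below $1$ works in all dimensions. The latter cannot be achieved by removing obstacles of negligible volume from a convex body: Gr\"unbaum's inequality~\cite{Gru} limits such examples to the fraction $1-1/e$. We use instead a non-convex body in which almost all chords from any given point are unobstructed, owing to concentration of measure.

\bigskip

The second relaxation is combinatorial. A gallery has the \emph{$(p,q)$-property} if among any $p$ of its points, some $q$ are visible from a common point. In the plane, the $(p,3)$-property bounds the number of guards if the gallery has no holes~\cite{KM}, or boundedly many holes~\cite{BM}. B\'ar\'any and Matou\v{s}ek~\cite{BM} also showed that for general planar galleries the $(p,q)$-property gives no bound when $p\ge 2q-1$. This leaves the range $p\le2q-2$, whose first non-trivial case is $(4,3)$. We settle this problem, and all problems of its kind, by means of one family of examples.

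\begin{theorem}\label{Thm:Col}
For all $d\ge2$ and $k,g\in\mathbb{N}$ there is a polyhedral gallery $S\subset\R^d$, whose points are colored with $d+1$ colors, such that:
\begin{enumerate}
\item Any $k$ points of $S$ among which some color is missing are visible from a common point.
\item $S$ cannot be guarded by $g$ points.
\end{enumerate}
For $d\ge3$, the gallery can be taken homeomorphic to a ball.
\end{theorem}

To state the consequence, define the \emph{pattern} of points $x_1,\ldots,x_p\in S$ as the family of all $I\subset[p]$ such that $\{x_i:i\in I\}$ is visible from a common point. A \emph{visibility condition} is a collection $\mathcal C$ of families of subsets of $[p]$ that is closed under enlarging a family. A gallery \emph{satisfies} $\mathcal C$ if the pattern of any $p$ distinct points belongs to $\mathcal C$. For a map $\chi:[p]\to\{0,\ldots,d\}$, let $K_\chi$ be the family of all $I\subset[p]$ on which $\chi$ misses some value.

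\begin{corollary}\label{Cor:Dich}
Let $\mathcal C$ be a visibility condition. If $K_\chi\notin\mathcal C$ for some $\chi$, then every gallery in $\R^d$ that satisfies $\mathcal C$ is starshaped. Otherwise, there are galleries in $\R^d$ that satisfy $\mathcal C$ and need arbitrarily many guards.

In particular, the $(p,q)$-property implies starshapedness if $q>\lceil dp/(d+1)\rceil$, and gives no bound on the number of guards otherwise.
\end{corollary}

Thus, a visibility condition bounds the number of guards only when it implies the hypothesis of Theorem~\ref{Thm:Kra}. For example, Breen~\cite{Breen} showed that unions of two starshaped sets have no Krasnoselskii number. In the galleries of Theorem~\ref{Thm:Col}, any $k$ points are seen by two guards, so even an approximate version of such a theorem fails. For colorful and quantitative variants of Theorem~\ref{Thm:Kra} of a different kind, see~\cite{DPS}.

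The idea of hiding points behind many tiny obstacles, which we use in both theorems, is due to Valtr~\cite{Valtr1,Valtr2}.

\medskip Section~\ref{sec:vol} is devoted to Theorem~\ref{Thm:Vol}, and Section~\ref{sec:col} to Theorem~\ref{Thm:Col} and its corollary. We end with some open problems.

\section{Proof of Theorem~\ref{Thm:Vol}}\label{sec:vol}

\subsection{Some basic facts}

\noindent\emph{Krasnoselskii's lemma.} If $S$ is compact and $o\in\conv V(x)$ for all $x\in S$, then $o$ lies in $S$ and sees all of $S$. This is the main step in the proof of Theorem~\ref{Thm:Kra}; see~\cite{Kra} or~\cite[Section~2]{DPS}.

\medskip\noindent\emph{Convex obstacles.} We say that a set $O$ \emph{blocks $z$ from $y$} if it meets $[y,z]$. The following is immediate.

\begin{observation}\label{Obs}
Let $O=\{z:F_i(z)>0\mbox{ for all }i\}$, where the $F_i$ are affine functions, and let $y\notin O$. Then $F_i(y)\le0$ for some $i$, and every point $z$ that $O$ blocks from $y$ satisfies $F_i(z)>0$ for this $i$.
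\end{observation}

\noindent\emph{Holes.} Fix $m$ linear forms $f_i$ on an $(m-1)$-dimensional space, such that their sum is $0$ and any $m-1$ of them are independent. The \emph{hole} with center $o$ and size $r$ is the open simplex $Q=\{\tau_Q>0\}$, where
\[
\tau_Q(z)=\min_i\,\bigl(1+f_i(z-o)/r\bigr).
\]
Note that $\tau_Q\le1$. The \emph{core} of $Q$ is the set $\{\tau_Q>1/2\}$. Denoting open balls by $B(\cdot,\cdot)$, there is a constant $A$, depending only on the forms, such that the closure of $Q$ lies in $B(o,Ar)$ and the core contains $B(o,r/A)$.

\subsection{Proof of part (a)}

Let $\mu$ be the normalized volume on $S$, and place the centroid at the origin. Assume that the conclusion fails. By Krasnoselskii's lemma, $0\notin\conv V(x)$ for some $x\in S$. As $V(x)$ is compact, some linear form $f$ is negative on $V(x)$. Hence
\[
\mu\{f\ge0\}\le\eps .
\]
Since $\int f\,d\mu=0$, the maximum of $f$ on $S$ is positive. Rescale $f$ so that this maximum is $1$, and let $y\in S$ attain it. Put $\sigma=(\ln d)/d$ and $\eta=\mu\{0\le f\le\sigma\}$. The positive part of $f$ satisfies
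\begin{equation}\label{eq:plus}
\int f_+\,d\mu\le\sigma\eta+(\eps-\eta).
\end{equation}

Fix $0\le s\le\sigma$. The homothety $z\mapsto(z+sy)/(1+s)$ moves each point towards $y$, and so it maps $V(y)\cap\{-s\le f<0\}$ into $S\cap\{0\le f\le\sigma\}$. The former set therefore has measure at most $(1+s)^d\eta\le e^{sd}\eta$. The sets $S\setminus V(y)$ and $\{f\ge0\}$ have measure at most $\eps$ each. Thus,
\[
\mu\{f<-s\}\ge1-2\eps-e^{sd}\eta .
\]
Integrating over $s\in[0,\sigma]$ and using $e^{\sigma d}=d$, we get
\begin{equation}\label{eq:minus}
\int f_-\,d\mu\ge(1-2\eps)\sigma-\eta .
\end{equation}
The left sides of \eqref{eq:plus} and \eqref{eq:minus} are equal. Hence $(1-2\eps)\sigma\le\sigma\eta+\eps\le\sigma\eps+\eps$. This means that $\eps\ge\sigma/(1+3\sigma)=\frac{\ln d}{d+3\ln d}$, a contradiction. $\Box$

\subsection{Proof of part (b)}

The proof has three parts. We first place holes near the center of a simplex, so that many guards are needed while each point is seriously obstructed by one hole only. We then construct a measure on the simplex that is concentrated near the vertices. Finally, we realize this measure as the projection of the volume of a gallery.

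\subsubsection{Holes in a simplex}

Let $m\ge3$ and $\Delta=\{c\in\R^m:c_i\ge0,\ \sum_i c_i=1\}$. We use holes in the affine hull of $\Delta$, with $f_i(z-o)=z_i-o_i$.

\begin{proposition}\label{Prop:Holes}
For all $g\in\mathbb{N}$ and $0<\eps<1/m$ there is a finite family of holes with pairwise disjoint closures, all lying in $\{c:c_i>1/m-\eps\mbox{ for all }i\}$, such that:
\begin{enumerate}
\item[(i)] For every $y\in\Delta$ there is a hole $Q(y)$ such that the points of $\Delta$ blocked from $y$ by the other holes make up at most $\eps$ of the volume of $\Delta$.
\item[(ii)] For any $z_1,\ldots,z_g\in\Delta$ there is a point $x\in\Delta$ outside the holes such that, for each $l$, the point $(1-t)x+tz_l$ lies in the core of a hole for some $0<t<1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\dim\Delta\ge2$, a set seen from $y\in\Delta$ within an angle $\theta$ blocks at most $C_m\theta$ of the volume of $\Delta$, where $C_m$ depends only on $m$. Choose $\kappa>0$ so that $A\kappa<1/4$, and so that a ball of radius $A\kappa r$ whose center is at distance at least $r/2$ from $y$ blocks at most $\eps/(2g)$ of the volume, for every $r>0$.

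By a volume comparison, there is $\beta>0$ such that for any $g$ points, infinitely many points within distance $\eps/2$ of the center of $\Delta$ are at distance at least $\beta$ from all of them. Let $Z$ be a finite $\xi$-net of $\Delta$, where $\xi<\beta/2$ and $2g\xi/\beta<\kappa/A$. For each tuple $(z'_1,\ldots,z'_g)\in Z^g$ choose such a point $x$, taking different points for different tuples. Let $u_l$ be the unit vector from $x$ towards $z'_l$, and attach to $x$ the $g$ holes with centers $x+lru_l$ and size $\kappa r$, for $l=1,\ldots,g$. Here $r>0$ is chosen last, and is sufficiently small.

The centers attached to $x$ are at distance at least $r$ from each other and from $x$. So for small $r$, the holes have disjoint closures, lie in the required region, and contain none of the chosen points.

For (i), let $x$ be a chosen point nearest to $y$, and let $Q(y)$ be the hole attached to $x$ whose center is nearest to $y$. The other centers attached to $x$ are at distance at least $r/2$ from $y$, so their holes block at most $\eps/2$ of the volume. All remaining holes are at a distance from $y$ that is bounded below independently of $y$ and $r$. Their number does not depend on $r$. Hence they block at most $\eps/2$ of the volume, once $r$ is small.

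For (ii), take $z'_l\in Z$ with $|z'_l-z_l|\le\xi$, and let $x$ be the point chosen for this tuple. The unit vector $u$ from $x$ towards $z_l$ satisfies $|u-u_l|\le2\xi/\beta$. Hence $x+lru$ is within distance less than $\kappa r/A$ of the center of the $l$-th hole, and lies in its core. The corresponding parameter is $t\le2gr/\beta<1/4$.
\end{proof}

\subsubsection{A measure concentrated near the vertices}

From now on $d$ is large, and
\[
m=\lfloor d/\ln d\rfloor,\qquad n=d-m,\qquad\gamma=1/\ln d .
\]
Let $\nu$ be the probability measure on $\Delta$ whose density is proportional to $w(c)=(|c|^2+\gamma)^{n/2}$, where $|\cdot|$ is the Euclidean norm.

\begin{claim}\label{Cl:Tail}
For each $i$, $\ \nu\{c_i\ge1/m\}\le1/m+O(1/d)$.
\end{claim}

\begin{proof}
Let $\alpha=\sqrt\gamma$ and $D_j=\{c\in\Delta:c_j\ge1-\alpha\}$. These sets are pairwise disjoint, so $\nu(D_j)\le1/m$ by symmetry.

Outside their union, $|c|^2\le\max_jc_j<1-\alpha$, and thus $w(c)\le e^{-n(\alpha-\gamma)/2}$. The set $\{c_1\ge1-\gamma\}$ has relative volume $\gamma^{m-1}$, and on it $w(c)\ge(1-\gamma)^n\ge e^{-2\gamma n}$. Since $\gamma n$ and $m\ln(1/\gamma)$ are both $o(\alpha d)$,
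\[
\nu\Bigl(\Delta\setminus\bigcup_jD_j\Bigr)\le\exp\bigl(-n(\alpha-\gamma)/2+2\gamma n+m\ln(1/\gamma)\bigr)\le\frac1d .
\]

Now let $j\ne i$, let $c\in D_j$ satisfy $c_i\ge1/m$, and put $c'=c+(e_j-e_i)/m\in D_j$. Write $s=1-c_j$. Then $c_i\le s\le\alpha\le1/4$, and so
\[
|c'|^2-|c|^2\ge\frac2m(1-2s),\qquad|c|^2+\gamma\le(1-s)^2+s^2+\gamma\le1-2s+3\gamma .
\]
It follows that
\[
\ln\frac{w(c')}{w(c)}\ge\frac n2\ln\Bigl(1+\frac2m(1-6\gamma)\Bigr)\ge\frac nm\Bigl(1-6\gamma-\frac1m\Bigr)\ge(\ln d-1)(1-7\gamma)\ge\ln d-8 .
\]
As $c\mapsto c'$ is a translation, $\nu(D_j\cap\{c_i\ge1/m\})\le(e^8/d)\,\nu(D_j)$. Summing over $j\neq i$, we obtain $\nu\{c_i\ge1/m\}\le1/m+(1+e^8)/d$.
\end{proof}

\subsubsection{The gallery}

Consider the $d$-dimensional body
\[
S_0=\{(c,h,v)\in\Delta\times[0,1]\times\R^n:\ |v|^2\le|c|^2+\gamma\},
\]
and let $\mu_0$ be its normalized volume. The $c$-marginal of $\mu_0$ is $\nu$.

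\begin{claim}\label{Cl:Chord}
Every point of $S_0$ sees at least $1-1/d$ of the volume of $S_0$.
\end{claim}

\begin{proof}
Let $(c,h,v),(c',h',v')\in S_0$ satisfy $\langle v,v'\rangle\le\gamma$. Since $\langle c,c'\rangle\ge0$, for $0\le t\le1$ we have
\begin{align*}
|(1-t)v+tv'|^2&\le(1-t)^2(|c|^2+\gamma)+t^2(|c'|^2+\gamma)+2t(1-t)\gamma\\
&\le|(1-t)c+tc'|^2+\gamma .
\end{align*}
So the two points see each other.

Fix the first point and choose the second according to $\mu_0$. Given $c'$, the vector $v'$ is uniform in a ball of radius at most $\sqrt2$ about the origin. Also, $|v|\le\sqrt2$. A cap of the unit ball at distance $\gamma/2$ from the center lies in a ball of radius $\sqrt{1-\gamma^2/4}$. Hence $\langle v,v'\rangle>\gamma$ with probability at most $(1-\gamma^2/4)^{n/2}\le1/d$.
\end{proof}

Apply Proposition~\ref{Prop:Holes} with $\eps$ so small that any set of relative volume at most $\eps$ has $\nu$-measure at most $1/d$, and that $\nu\{1/m-\eps<c_i<1/m\}\le1/d$. For each hole $Q$, remove from $S_0$ the open convex set
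\[
O_Q=\{(c,h,v):h<\tau_Q(c)/2\},
\]
and call the result $S$. Then $S$ is given by $c\in\Delta$, $\varphi(c)\le h\le1$ and $|v|^2\le|c|^2+\gamma$, where $\varphi$ is continuous and $0\le\varphi\le1/2$. Rescaling $h$ and $v$ shows that $S$ is homeomorphic to the product of $\Delta$, an interval and a ball. Hence it is homeomorphic to a ball.

\medskip\noindent\emph{Every point sees almost everything.} Let $y\in S$ project to $\bar y\in\Delta$. A point $z\in S_0$, with projection $\bar z$, can fail to belong to $V(y)$ in three ways.
\begin{itemize}
\item The segment $[y,z]$ leaves $S_0$. By Claim~\ref{Cl:Chord}, this has $\mu_0$-measure at most $1/d$.
\item It meets $O_Q$ for some $Q\ne Q(\bar y)$. Then $Q$ blocks $\bar z$ from $\bar y$. By (i), this has measure at most $1/d$.
\item It meets $O_Q$ for $Q=Q(\bar y)$. By Observation~\ref{Obs}, and since $h\ge0$, this implies $\bar z_i>1/m-\eps$ for a single index $i$ that depends only on $y$. By Claim~\ref{Cl:Tail}, this has measure at most $1/m+O(1/d)$.
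\end{itemize}
As $1/m=(\ln d+o(1))/d$ and $\vol S\le\vol S_0$, we conclude that
\[
\vol V(y)\ge\Bigl(1-\frac{\ln d+O(1)}d\Bigr)\vol S,
\]
where the implied constant is absolute.

\medskip\noindent\emph{Many guards are needed.} Given $g$ guards, apply (ii) to their projections, and let $x$ be the resulting point. Then $(x,0,0)\in S$. The segment from $(x,0,0)$ to any guard passes over the core of a hole $Q$ at a height $h<1/4$. There $\tau_Q/2>1/4$, so the segment meets $O_Q$. Thus no guard sees $(x,0,0)$, and Theorem~\ref{Thm:Vol} is proved. $\Box$

\section{Proof of Theorem~\ref{Thm:Col}}\label{sec:col}

\subsection{Galleries with holes, and the corollary}

We first prove the theorem without the topological requirement. Let $m=d+1$, apply Proposition~\ref{Prop:Holes} with $\eps<(2m)^{-m}/k$, and let $S$ be $\Delta$ minus the holes. By (ii), $S$ cannot be guarded by $g$ points.

For $y\in S$, Observation~\ref{Obs} provides an index $i$ such that $Q(y)$ blocks from $y$ only points $z$ with $z_i>1/m-\eps$. Give $y$ the color $i$. Consider $k$ points, none of color $l$, and the set $E_l=\{z\in\Delta:z_l\ge1-1/(2m)\}$. Each $z\in E_l$ has $z_i\le1/(2m)<1/m-\eps$ for all $i\ne l$. So by (i), each of the $k$ points sees all of $E_l$, except for a set of relative volume at most $\eps$. The relative volume of $E_l$ is $(2m)^{-(m-1)}>k\eps$. Hence some point of $E_l$ sees all $k$ points.

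\medskip

\begin{proof}[Proof of Corollary~\ref{Cor:Dich}]
Suppose that $S$ is not starshaped. By Theorem~\ref{Thm:Kra}, some points $y_0,\ldots,y_d$ of $S$ are not visible from a common point. By compactness, they have neighborhoods $N_0,\ldots,N_d$ in $S$ such that no point of $S$ sees a point in each $N_j$. Given $\chi$, choose distinct points $x_i\in N_{\chi(i)}$. Their pattern is contained in $K_\chi$. Therefore, if $S$ satisfies $\mathcal C$, then $K_\chi\in\mathcal C$ for all $\chi$.

Conversely, assume that $K_\chi\in\mathcal C$ for all $\chi$, and apply Theorem~\ref{Thm:Col} with $k=p$. The pattern of any $p$ points contains $K_\chi$, where $\chi$ is their coloring. So the gallery satisfies $\mathcal C$, for every $g$.

Finally, the largest member of $K_\chi$ is the complement of a smallest color class. The minimum of its size over all $\chi$ is $p-\lfloor p/(d+1)\rfloor=\lceil dp/(d+1)\rceil$.
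\end{proof}

\subsection{Galleries homeomorphic to a ball}

Let $d\ge3$. Each obstacle must now be attached to the boundary. We shall choose $d+1$ sets of \emph{targets}, one for each color, so that every point loses sight of one of these sets and of only a few other targets. The obstacles are thin spikes of two kinds. Vertical \emph{pyramids} surround the points that we wish to hide, and horizontal \emph{roofs} cover these points from above. We begin with the lemma that places the pyramids.

\begin{lemma}\label{Lem:Cage}
Let $Y$ be a finite set of points lying in pairwise different directions from a point $b$, and let $\Sigma$ be a closed cone with apex $b$. Let $\Omega$ be a compact set of unit vectors that contains no direction of $\Sigma$, and contains the directions from $b$ of at most $g$ points of $Y$. For every sufficiently small $\rho>0$ there is a finite family of holes, with pairwise disjoint closures contained in $B(b,\rho)\setminus\Sigma$, such that:
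\begin{enumerate}
\item[(i)] Every ray from $b$ with direction in $\Omega$ meets the core of a hole.
\item[(ii)] For every point $y$, after one suitable hole is deleted, the remaining holes block at most $g+2$ points of $Y$ from $y$. If $y\in\Sigma$, no deletion is needed.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a set $X\subset B(b,\rho)$ is seen from $y$ within a small angle. If $q\in X\cap[y,u]$ with $u\in Y$, then the direction of $q-y$ equals that of $u-q$, which is close to that of $u-b$. Hence, for small $\rho$:
\begin{equation}\tag{$*$}
\mbox{such a set $X$ blocks at most one point of $Y$ from $y$.}
\end{equation}

Take small $\kappa,\lambda>0$ and a finite $\kappa/(2A)$-net $\omega_1,\ldots,\omega_L$ of $\Omega$. Let $Q_l$ be the hole with center $b+r_l\omega_l$ and size $\kappa r_l$, where $r_l=\rho\lambda^l$. The closures are disjoint and lie in $B(b,\rho)\setminus\Sigma$, and (i) holds.

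For (ii), let $R=|y-b|$. We divide the holes into three groups.

\emph{Holes with $r_l\ge R/\sqrt\lambda$.} If $q=(1-t)y+tu$ lies in $Q_l$, then $t(u-b)=(q-b)-(1-t)(y-b)$ is within distance $(A\kappa+\sqrt\lambda)r_l$ of $r_l\omega_l$. For small $\kappa$ and $\lambda$, this forces the direction of $u-b$ to be in $\Omega$, as $Y$ is finite and $\Omega$ is closed. So these holes block at most $g$ points.

\emph{Holes with $r_l\le R\sqrt\lambda$.} They all lie in $B(b,2R\sqrt\lambda)$. By $(*)$, together they block at most one point.

\emph{The remaining hole.} There is at most one, and we may delete it. If $y\in\Sigma$, then the distance from $y$ to its center is at least $\beta r_l$, where $\beta>0$ depends only on $\Sigma$ and $\Omega$. For small $\kappa$, it then blocks at most one point, by $(*)$.
\end{proof}

\noindent\textbf{Step 1: The room and the targets.}
Write points of $\R^d$ as $(c,s,h)\in\R^{d-2}\times\R\times\R$, and define $\pi(c,s,h)=(c,s)$ and $\pi'(c,s,h)=(c,h)$. We call the last coordinate of $\R^{d-1}$ the \emph{level}, and the direction $(0,-1)$ \emph{down}.

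Let $D\subset\R^{d-2}$ be a simplex with centroid $0$ and vertices $v_1,\ldots,v_{d-1}$. The \emph{floor} is $F=D\times[0,T]$, where $T$ will be chosen later. The \emph{room} is $F\times[0,\infty)$, together with the point $a$ at infinity in the $h$-direction. A segment $[y,a]$ is a vertical ray. The projective map $y\mapsto y/(1+h)$ takes the room to a convex polytope and preserves segments. So we may work in the room, and apply this map at the end.

The points $w_0=(0,1)$ and $w_i=(v_i,-1)$, $1\le i\le d-1$, span a simplex in $\R^{d-1}$ with $0$ in its interior. Let $f_i$ be its $i$-th barycentric coordinate minus the value of this coordinate at $0$. Then $\sum_if_i=0$, $f_j(w_i)<0$ for $j\ne i$, and $f_0(c,t)=t/2$. We use holes in $\R^{d-1}$ defined by these forms.

Put $M=k(g+7)+1$. For $1\le i\le d-1$, let $U_i$ consist of $M$ points $(c,0,0)$ with $c\in D$ close to $v_i$. Let $U_d=\{a\}$. A set $U_0$ of $M$ points will be chosen in Step~2. Write $U=U_0\cup\cdots\cup U_{d-1}$, and let $W$ be the image of $U_1\cup\cdots\cup U_{d-1}$ under $\pi$, which is also its image under $\pi'$.

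Next we choose $\binom{dM}{g}\bigl(g(dM+1)+1\bigr)$ \emph{base points} $b\in\R^{d-1}$ close to $(0,1)$. In particular, their levels are in $(1/2,3/2)$, and
\begin{equation}\label{eq:sign}
f_j(\pi u-b)<0\qquad\mbox{for } u\in U_i,\ j\ne i,
\end{equation}
whenever $1\le i\le d-1$. The \emph{rays of $b$} are the closed rays from $b$ that point away from a point of $W$, and the ray that points down. We require:
\begin{quote}
(G) No ray of a base point contains another base point, and no point lies on rays of three different base points.
\end{quote}
To achieve this, choose the base points one at a time. Each new one has to avoid finitely many lines, namely, those that pass through an earlier base point or a crossing point of earlier rays, and either meet $W$ or point down. This is possible since $d-1\ge2$.

By (G), the downward rays are pairwise disjoint, and they miss $W$. Hence we can choose $\rho_0>0$ and closed circular cones $\Sigma_b\subset\Sigma_b^+$, with apex $b$, downward axis and two different small angles, such that the sets
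\[
Z_b=\bigl(\Sigma_b^+\cup B(b,\rho_0)\bigr)\cap\{\mbox{level}\ge0\}
\]
are disjoint from each other and from $W$.

\medskip\noindent\textbf{Step 2: The roofs.}
For $b=(c_b,t_b)$, let $P_b=(c_b,t_b,t_b)$, so that $\pi P_b=\pi'P_b=b$. The \emph{roof} of $b$ is $R_b=P_b+K$, where
\[
K=\{w\in\R^d:f_i(\pi'w)>\eta w_s\mbox{ for } i=0,\ldots,d-1\}.
\]
Every $w\in K$ satisfies $w_s<0$ and $|\pi'w|=O(\eta|w_s|)$. Thus $R_b$ is a thin spike that runs from its tip $P_b$ to the wall $s=0$. For small $\eta>0$, the closure of $R_b$ projects under $\pi$ into $\Sigma_b$.

\begin{claim}\label{Cl:Roof}
If $\eta$ is small enough, then for every $y\in D\times[0,\infty)^2$:
\begin{enumerate}
\item If $R_b$ blocks from $y$ the point $a$, or two points of $U_1\cup\cdots\cup U_{d-1}$, then $\pi y\in\Sigma_b$.
\item At most two roofs block from $y$ a point of $U_1\cup\cdots\cup U_d$.
\end{enumerate}
\end{claim}

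\begin{proof}
(1) If $R_b$ blocks $a$, then $\pi y\in\pi R_b\subset\Sigma_b$. If it blocks two points $u,u'$, then
\[
y-P_b=w+t(P_b-u)=w'+t'(P_b-u')
\]
for some $w,w'\in K$ and $t,t'\ge0$. The vectors $\pi'(P_b-u)$ and $\pi'(P_b-u')$ are linearly independent, so applying $\pi'$ gives $t+t'=O(\eta(|w|+|w'|))$. Since $|w-w'|=O(t+t')$, we get $t=O(\eta|w|)$. Hence $y-P_b$ makes an angle $O(\eta)$ with the negative $s$-axis, and $\pi y\in\Sigma_b$.

(2) The part of $R_b$ with $s\ge0$ projects under $\pi'$ into a ball of radius $O(\eta)$ about $b$. If it blocks a point of $U_1\cup\cdots\cup U_d$ from $y$, then $\pi'y$ lies in a bounded region, because $D$ is bounded and $c_b$ is close to $0$. In the limit $\eta\to0$, the point $\pi'y$ lies on a ray of $b$. The assertion now follows from (G) by compactness.
\end{proof}

Fix such an $\eta$, small enough also that the $j$-th defining function $f_j(\pi'y-b)-\eta(s-t_b)$ of $R_b$ is negative on $U_i$ for all $1\le i\le d-1$ and $j\ne i$. This is possible by \eqref{eq:sign}. For $j\ne0$, this function also decreases along vertical rays.

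Now take $T$ large. Let $U_0$ consist of $M$ points $(c,T,0)$ with $c\in D$, whose projections under $\pi$ lie on no line through two base points. For large $T$ and every $u\in U_0$, the inequalities \eqref{eq:sign} hold with $i=0$, the ray from $b$ pointing away from $\pi u$ lies in $\Sigma_b$, and all defining functions of all roofs are negative at $u$. By Observation~\ref{Obs}:
\begin{quote}
(R) From a point outside it, a roof blocks no point of $U_0$, and blocks points of at most one of the sets $U_1,\ldots,U_d$.
\end{quote}

\noindent\textbf{Step 3: The pyramids.}
Label the base points by $g$-element sets $J_b\subset U$, using each such set exactly $g(dM+1)+1$ times. Choose $\xi>0$ so that the balls $B(\pi u,\xi)$, $u\in U$, are pairwise disjoint. Let $C(b,u)$ be the part of $F$ in the closed cone with apex $b$, axis $\pi u-b$ and angle $\theta$. As $\theta\to0$, it shrinks to the segment $[b,\pi u]$. No two base points are collinear with $\pi u$, so we can fix $\theta>0$ with
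\begin{equation}\label{eq:priv}
C(b,u)\cap C(b',u)\subset B(\pi u,\xi)\qquad\mbox{for all } b\ne b',\ u\in U .
\end{equation}

Let $\Omega_b$ be the set of unit vectors that do not point from $b$ into the interior of $\Sigma_b^+$, and that make an angle of at least $\theta$ with $\pi u-b$ for every $u\in U\setminus J_b$. Apply Lemma~\ref{Lem:Cage} to $b$, $\pi U$, $\Sigma_b$ and $\Omega_b$. Over each resulting hole $Q$, erect the \emph{pyramid} $\{y:h<4\tau_Q(\pi y)\}$. If it blocks $u\in U$ from a point $y$ of the room, then $Q$ blocks $\pi u$ from $\pi y$. We take $\rho<\rho_0$ so small that the balls $B(b,\rho)$ lie in the interior of $F$, that $\rho(2+2\eta T)<\rho_0/2$, and that the following hold.
\begin{quote}
(P1) For each $y$, the pyramids of at most three base points block a point of $U$ from $y$. If $\pi y\notin B(b,\rho_0)$, then the pyramids of $b$ together block at most one point of $U$.

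(P2) From a point outside it, a pyramid does not block $a$, and blocks points of at most one of the sets $U_0,\ldots,U_{d-1}$.
\end{quote}
The first part of (P1) follows by compactness. Indeed, a point of $F$ lies on rays pointing away from $W$ for at most two base points, by (G). It lies on rays pointing away from $\pi U_0$ for at most one, as these rays are contained in the cones $\Sigma_b$. The second part of (P1) is $(*)$. Property (P2) follows from \eqref{eq:sign} and Observation~\ref{Obs}, since all defining functions of a pyramid decrease along vertical rays.

Let $S$ be the room minus the roofs and the pyramids. The removed pieces are simplices with pairwise disjoint closures. Each has one facet in the relative interior of a facet of the room, and otherwise lies in the interior of the room. Hence $S$ is a polyhedron homeomorphic to a ball. It contains all the targets, and $a$ sees all of $U$.

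\begin{claim}
$S$ has a coloring as required in Theorem~\ref{Thm:Col}.
\end{claim}

\begin{proof}
Color $a$ arbitrarily. For any other $y\in S$ we declare at most one obstacle \emph{exceptional}. If $\pi y\in\Sigma_b$, it is the roof $R_b$. If $\pi y\in Z_b\setminus\Sigma_b$, it is the pyramid over the hole deleted in Lemma~\ref{Lem:Cage}(ii). If $\pi y$ lies in no $Z_b$, there is none. By (R) and (P2), there is an $i$ such that all targets blocked by the exceptional obstacle lie in $U_i$. Give $y$ the color $i$.

The non-exceptional obstacles do not block $a$. Among them, the roofs block at most two points of $U$, by Claim~\ref{Cl:Roof} and (R). The pyramids block at most $g+5$ points, by (P1) and Lemma~\ref{Lem:Cage}(ii). Therefore, points whose color is not $d$ all see $a$. For $i<d$, a point whose color is not $i$ sees all but at most $g+7$ points of $U_i$. As $|U_i|>k(g+7)$, any $k$ such points see a common point of $U_i$.
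\end{proof}

\begin{claim}
$S$ cannot be guarded by $g$ points.
\end{claim}

\begin{proof}
Let $x_b$ be a point very close to $P_b$ in the relative interior of the lower facet of $R_b$. This facet lies in the hyperplane $h-t_b=2\eta(s-t_b)$. The point $x_b$ sees nothing above this hyperplane. So it does not see $a$, and it sees only points with $h\le H:=2+2\eta T$.

Consider the points $z$ of the room such that $h\le H$, $|\pi z-b|\ge\rho_0$, and the direction of $\pi z-b$ is in $\Omega_b$. By Lemma~\ref{Lem:Cage}(i), the segment $[P_b,z]$ passes over the core of a hole, at a height less than $3/2+H\rho/\rho_0<2$. Hence it meets a pyramid. These points $z$ form a compact set and the pyramids are open, so the same holds for $[x_b,z]$ if $x_b$ is close enough to $P_b$. We conclude that
\[
z\mbox{ sees }x_b\quad\Longrightarrow\quad\pi z\in Z_b\cup\bigcup_{u\in U\setminus J_b}C(b,u).
\]

Given $g$ guards, choose a $g$-element set $J\subset U$ that contains every $u$ such that some guard projects into $B(\pi u,\xi)$. Consider the base points labeled by $J$. A guard projects into $Z_b$ for at most one of them. By \eqref{eq:priv}, for each $u\in U\setminus J$ it projects into $C(b,u)$ for at most one of them. So the guards see $x_b$ for at most $g(dM+1)$ of these base points, and at least one point $x_b$ is left unseen.
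\end{proof}

\noindent The two claims prove Theorem~\ref{Thm:Col}.

\section{Open problems}

Theorem~\ref{Thm:Vol} locates both the volume threshold for starshapedness and the threshold for a bounded number of guards at $1-(\ln d+O(1))/d$. We have not determined the $O(1)$ term, nor the exact thresholds in any fixed dimension. In particular, we do not know whether the two thresholds coincide for every $d$, as they do for the combinatorial conditions of Corollary~\ref{Cor:Dich}.

\end{document}
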